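\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}{\noindent{\bf Proof:}}{$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spec}{\operatorname{sp}}

\title{Reducing word series to normal form with two changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Murua and Sanz-Serna on the reduction of perturbed differential systems to normal form by word series. In the presence of resonances, the obvious recursion for the coefficients of the change of variables violates the shuffle relations. We observe that it respects them if it is only asked to remove the frequencies in a half-plane. Two runs of that recursion, one for each half of the complex plane, then prove the theorem. The construction needs no exponentials, infinite compositions, gauge conditions or regularization, and its only divisions are by frequencies of words.
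\end{abstract}

\medskip
\noindent{\bf Keywords:} Normal forms, word series, shuffle relations, resonances, moulds.

\section{Introduction}

In this paper we give an elementary proof of the normal form theorem of Murua and Sanz-Serna \cite[Theorem~1]{ms}. The theorem concerns systems $(d/dt)x=g^v(x)+W_\beta(x)$, where the perturbation $W_\beta$ is a series indexed by words and each word $w$ has a complex frequency $\nu_w$. It provides a change of variables $x=W_\kappa(X)$, with universal coefficients $\kappa_w$, after which only words of frequency zero remain. The new perturbation $W_{\widehat\beta}$ then commutes with $g^v$.

The equation that links $\kappa$ and $\widehat\beta$ is easy to solve word by word. If $\nu_w\neq0$, one sets $\widehat\beta_w=0$ and solves for $\kappa_w$; if $\nu_w=0$, one sets $\kappa_w=0$ and solves for $\widehat\beta_w$. The difficulty is that $\kappa$ has to belong to the group $\G$ defined by the shuffle relations, and the solution just described in general does not. The proofs known to us get around this in one of three ways.
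\begin{itemize}
\item {\em Exponentials.} Murua and Sanz-Serna refer to \cite[Section~6.2]{words}, where infinitely many changes of variables are composed, one for each word length and each the exponential of an element of the Lie algebra of $\G$. Menous \cite{menous}, working in graded Lie algebras, uses a single exponential. He finds its exponent from the commutator expansions of the derivative of the exponential and of the adjoint action.
\item {\em Gauge conditions.} Paul and Sauzin \cite{ps}, following \'Ecalle and Vallet \cite{ev}, prescribe the resonant part of a logarithmic derivative of $\kappa$. This adds a second equation and a third family of unknowns. The shuffle relations are then proved for the solution of the enlarged system.
\item {\em Regularization.} Menous \cite{menous} and Novelli, Paul, Sauzin and Thibon \cite{npst} shift the frequencies by a parameter and take the Birkhoff factorization of the resulting Laurent series. A further argument extracts a normal form from the two factors.
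\end{itemize}

None of these devices is necessary. The word-by-word recursion does produce an element of $\G$, provided that the set of frequencies to be removed is {\em closed under addition}. The set $\C\setminus\{0\}$ is not, but it is the union of two half-planes that are, and so it is enough to run the recursion twice. The only fact about shuffles that we use is the one that makes $\G$ a group, namely that they are described by a homomorphism of algebras.

Sections 2--4 set up the notation of \cite{ms} and prove the standard rules that translate identities between coefficients into statements about differential equations. The new argument is in Section~5; it consists of Proposition~\ref{prop:half} and part (i) of the proof of Theorem~\ref{th:main}. That section also covers the remaining assertions of the theorem and the freedom in the choice of $\kappa$. The discrete systems of \cite[Section~5.3]{ms} are not considered.

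Several ingredients have precedents. The description of the shuffle relations by a homomorphism is classical \cite{reu}, and families indexed by pairs of words are the dimoulds of \cite{sauzin}. Deducing shuffle relations from the uniqueness of the solution of a problem posed on pairs of words is a device that we take from \cite[Proposition~2.2]{npst}, where it is applied to the Birkhoff factors; that is the earlier work closest to ours. Terms are separated by the sign of their frequency in Treschev's continuous averaging \cite{treschev}, and our two steps are analogous to the familiar block diagonalization of a matrix by an upper and a lower triangular transformation. Series of differential operators are standard in this subject \cite{fm}, \cite{words}. What we believe to be new is the use of half-planes to make the plain recursion satisfy the shuffle relations.

All maps are smooth (holomorphic if the variables are complex), and identities involving flows hold where the flows are defined. Series are formal. To be precise, each field $f_\ell$ is thought of as multiplied by its own commuting indeterminate, so that the coefficient of each monomial is a finite sum, and series are substituted in maps by Taylor expansion.

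\section{Word series}

\subsection{The shuffle relations}

Let $\W$ be the set of words, including the empty word $\emptyset$, over a finite or countable alphabet $A$. We identify a family $\delta\in\C^\W$ with the series $\sum_w\delta_w w$. The convolution product, denoted by $\star$ in \cite{ms} and by juxtaposition here, is
\[
(\gamma\delta)_w=\sum_{w=w'w''}\gamma_{w'}\delta_{w''}.
\]
Its unit $\uno$ is the empty word, and each $\gamma$ with $\gamma_\emptyset=1$ has the inverse $\sum_{n\geq0}(\uno-\gamma)^n$.

Pairs of words are concatenated componentwise, and the length of a pair is its total number of letters. The same convolution formula makes $\C^{\W\times\W}$ an algebra. If we set $(\gamma\otimes\delta)_{(w,w')}=\gamma_w\delta_{w'}$, then $(\gamma\otimes\delta)(\gamma'\otimes\delta')=\gamma\gamma'\otimes\delta\delta'$.

Replacing each letter $\ell$ by $\ell\otimes\uno+\uno\otimes\ell$ defines a homomorphism of algebras $\Delta:\C^\W\to\C^{\W\times\W}$. It maps a word to the sum of all the ways of dealing its letters, in order, into two words. Thus $(\Delta\delta)_{(w,w')}$ is the sum of the values of $\delta$ at the shuffles of $w$ and $w'$, counted with multiplicity, and the sets defined by the shuffle relations are
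\[
\G=\{\gamma:\ \gamma_\emptyset=1,\ \Delta\gamma=\gamma\otimes\gamma\},\qquad
\g=\{\beta:\ \Delta\beta=\beta\otimes\uno+\uno\otimes\beta\}.
\]
Since $\Delta$ is a homomorphism, $\G$ is a group. If $\beta\in\g$, then $\beta_\emptyset=0$, and $\exp(\beta)\in\G$ because $\beta\otimes\uno$ and $\uno\otimes\beta$ commute. (The exponential will only be used to write down the flow of the normal form.)

\subsection{Word series and differential operators}

Given vector fields $f_\ell:\C^D\to\C^D$, $\ell\in A$, define operators on maps $F$ by
\[
E_\ell F=F'f_\ell,\qquad E_{\ell_1\cdots\ell_n}=E_{\ell_1}\cdots E_{\ell_n},\qquad E_\delta=\sum_{w\in\W}\delta_wE_w,
\]
where $F'$ is the Jacobian matrix and $E_\emptyset F=F$. Clearly $E_\gamma E_\delta=E_{\gamma\delta}$. With $\id(x)=x$, the word basis functions are $f_w=E_w\id$, and the {\em word series} with coefficients $\delta$ is $W_\delta=E_\delta\id=\sum_w\delta_wf_w$.

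\begin{proposition}\label{prop:op}
For $\gamma\in\G$, $\beta\in\g$ and each map (or series of maps) $F$,
\begin{equation}\label{eq:op}
E_\gamma F=F\circ W_\gamma,\qquad E_\beta F=F'\,W_\beta.
\end{equation}
\end{proposition}
\begin{proof}
For scalar functions, the Leibniz rule gives
\[
E_\delta(F_1F_2)=\sum_{w,w'}(\Delta\delta)_{(w,w')}\,(E_wF_1)(E_{w'}F_2).
\]
Hence $E_\gamma$ is multiplicative and $E_\beta$ is a derivation. Both formulas in (\ref{eq:op}) hold for constants and coordinate functions, and therefore for polynomials. At a given point, the terms of degree $n$ in the fields $f_\ell$ on either side depend only on the Taylor polynomial of $F$ of degree $n$. So the formulas hold for all maps, and for series term by term.
\end{proof}

In particular $W_\delta\circ W_\gamma=W_{\gamma\delta}$ for $\gamma\in\G$, and $W_\gamma$ has the inverse $W_{\gamma^{-1}}$.

\section{Perturbed problems}

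We work in the setting of \cite{ms}. The bracket of two vector fields is $[g,f]=f'g-g'f$.

\begin{assumption}\label{ass}
The vector fields $g_1,\dots,g_d$ commute with one another, and there are numbers $\nu_{j,\ell}\in\C$ with $[g_j,f_\ell]=\nu_{j,\ell}f_\ell$ for $j=1,\dots,d$ and $\ell\in A$.
\end{assumption}

For $u\in\C^d$ and $w=\ell_1\cdots\ell_n$, put
\[
g^u=\sum_{j=1}^du_jg_j,\qquad
\nu^u_w=\sum_{j=1}^du_j(\nu_{j,\ell_1}+\cdots+\nu_{j,\ell_n}),\qquad \nu^u_\emptyset=0,
\]
and define diagonal operators in $\C^\W$ by
\[
(\xi_u\delta)_w=\nu^u_w\,\delta_w,\qquad(\Xi_u\delta)_w=\exp(\nu^u_w)\,\delta_w.
\]
The systems to be normalized are
\begin{equation}\label{eq:sys}
\frac{d}{dt}x=g^v(x)+W_\beta(x),\qquad v\in\C^d,\quad\beta\in\g.
\end{equation}
The choice $\beta=\sum_{\ell\in A}\ell$ gives the perturbation $\sum_\ell f_\ell$.

From now on $v$ is fixed. We call $\nu_w=\nu^v_w$ the {\em frequency} of $w$, and we let $\V(v)$ be the space of those $u\in\C^d$ such that $\nu^u_w=0$ for all words of frequency zero. Of course $v\in\V(v)$. The {\em spectrum} of a family $\delta$ is the set
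\[
\spec(\delta)=\{\nu_w:\ \delta_w\neq0\}.
\]
A pair $(w,w')$ is given the frequency $\nu_w+\nu_{w'}$, which defines $\xi_v$ and $\spec$ in $\C^{\W\times\W}$ as well. Frequencies add when words are concatenated, paired or shuffled. Therefore $\xi_v$ obeys the Leibniz rule for both $\gamma\delta$ and $\gamma\otimes\delta$, and
\begin{gather}
\spec(\gamma\delta)\subset\spec(\gamma)+\spec(\delta),\qquad
\spec(\gamma\otimes\delta)\subset\spec(\gamma)+\spec(\delta),\label{eq:spprod}\\
\Delta\xi_v=\xi_v\Delta,\qquad\spec(\Delta\delta)\subset\spec(\delta).\label{eq:spdelta}
\end{gather}

\section{Extended word series}

Let $\varphi_u$ be the time-one flow of $g^u$. The {\em extended word series} associated with $(u,\gamma)\in\overline\G=\C^d\times\G$ is $\overline W_{(u,\gamma)}=\varphi_u\circ W_\gamma$. The product in $\overline\G$ and the bracket in $\overline\g=\C^d\times\g$ are
\begin{align*}
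(u,\gamma)\bigstar(u',\gamma')&=(u+u',\ \gamma\,(\Xi_u\gamma')),\\
[(u,\beta),(u',\beta')]&=(0,\ \xi_u\beta'-\xi_{u'}\beta+\beta\beta'-\beta'\beta).
\end{align*}
The operators that correspond to $g^u$ and $\varphi_u$ are $L_uF=F'g^u$ and $T_uF=F\circ\varphi_u$. They satisfy $(d/dt)T_{tu}=T_{tu}L_u=L_uT_{tu}$.

\begin{proposition}\label{prop:comm}
For $u\in\C^d$ and $\delta\in\C^\W$,
\begin{equation}\label{eq:comm}
L_uE_\delta-E_\delta L_u=E_{\xi_u\delta},\qquad T_uE_\delta=E_{\Xi_u\delta}T_u.
\end{equation}
\end{proposition}
\begin{proof}
Assumption~\ref{ass} says that $L_uE_\ell-E_\ell L_u=\nu^u_\ell E_\ell$. Moving $L_u$ past one letter at a time, we get $L_uE_w-E_wL_u=\nu^u_wE_w$, which gives the first formula. It follows that $C(t)=T_{tu}E_wT_{-tu}$ satisfies $(d/dt)C=\nu^u_wC$. Hence $C(1)=\exp(\nu^u_w)E_w$, which gives the second.
\end{proof}

\section{Normal forms}

\subsection{Removing a set of frequencies}

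As we shall check below, a change of variables $x=W_\kappa(X)$, $\kappa\in\G$, replaces the element $\beta$ in (\ref{eq:sys}) by the element $B$ such that $\xi_v\kappa+B\kappa=\kappa\beta$. We remove from $B$ the frequencies in a set $S$, while allowing only those frequencies in $\kappa-\uno$.

\begin{proposition}\label{prop:half}
Let $S\subset\C\setminus\{0\}$ be closed under addition and let $\beta\in\g$. The problem
\begin{equation}\label{eq:problem}
\xi_v\kappa+B\kappa=\kappa\beta,\qquad\spec(\kappa-\uno)\subset S,\qquad\spec(B)\subset\C\setminus S
\end{equation}
has exactly one solution $\kappa,B\in\C^\W$. Moreover $\kappa\in\G$ and $B\in\g$.
\end{proposition}
\begin{proof}
Since $0\notin S$ and $\beta_\emptyset=0$, at the empty word (\ref{eq:problem}) means that $\kappa_\emptyset=1$ and $B_\emptyset=0$. At a nonempty word the equation reads
\begin{equation}\label{eq:rec}
\nu_w\kappa_w+B_w=\beta_w+\sum_{\substack{w=w'w''\\ w',w''\neq\emptyset}}\big(\kappa_{w'}\beta_{w''}-B_{w'}\kappa_{w''}\big),
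\end{equation}
and the sum only involves shorter words. If $\nu_w\in S$, then $B_w$ must vanish and (\ref{eq:rec}) determines $\kappa_w$. If $\nu_w\notin S$, then $\kappa_w$ must vanish and (\ref{eq:rec}) determines $B_w$. Induction on the length gives existence and uniqueness.

The same induction applies to pairs of words. So the problem (\ref{eq:problem}), posed in $\C^{\W\times\W}$ with $\Delta\beta=\beta\otimes\uno+\uno\otimes\beta$ in place of $\beta$, has exactly one solution. By (\ref{eq:spdelta}), $(\Delta\kappa,\Delta B)$ is a solution. So is $(\kappa\otimes\kappa,\ B\otimes\uno+\uno\otimes B)$. Indeed,
\begin{align*}
\xi_v(\kappa\otimes\kappa)+(B\otimes\uno+\uno\otimes B)(\kappa\otimes\kappa)
&=(\xi_v\kappa+B\kappa)\otimes\kappa+\kappa\otimes(\xi_v\kappa+B\kappa)\\
&=(\kappa\otimes\kappa)(\beta\otimes\uno+\uno\otimes\beta),
\end{align*}
and, by (\ref{eq:spprod}),
\[
\spec(\kappa\otimes\kappa-\uno\otimes\uno)\subset S\cup(S+S)=S,\qquad
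\spec(B\otimes\uno+\uno\otimes B)\subset\C\setminus S.
\]
The two solutions therefore coincide, that is, $\kappa\in\G$ and $B\in\g$.
\end{proof}

\subsection{The normal form theorem}

We can now prove \cite[Theorem~1]{ms}.

\begin{theorem}[Murua and Sanz-Serna]\label{th:main}
For each $(v,\beta)\in\overline\g$ there is $\kappa\in\G$ such that
\begin{equation}\label{eq:hat}
\widehat\beta=\kappa\beta\kappa^{-1}-(\xi_v\kappa)\kappa^{-1}
\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] $\widehat\beta\in\g$, and $[(u,0),(0,\widehat\beta)]=(0,\xi_u\widehat\beta)=0$ for all $u\in\V(v)$, in particular for $u=v$.
\item[(ii)] The change of variables $x=W_\kappa(X)$ takes (\ref{eq:sys}) to
\begin{equation}\label{eq:nf}
\frac{d}{dt}X=g^v(X)+W_{\widehat\beta}(X),
\end{equation}
and $W_{\widehat\beta}$ commutes with $g^u$ for all $u\in\V(v)$, in particular with $g^v$.
\item[(iii)] If $\widehat\varphi_t$ is the flow of $W_{\widehat\beta}$ and $\widehat\alpha(t)=\exp(t\widehat\beta)$, then the solutions of (\ref{eq:nf}) are
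\[
X(t)=\varphi_{tv}(\widehat\varphi_t(X(0)))=\widehat\varphi_t(\varphi_{tv}(X(0)))=\overline W_{(tv,\widehat\alpha(t))}(X(0)),
\]
and
\[
(tv,\widehat\alpha(t))=(0,\widehat\alpha(t))\bigstar(tv,\uno)=(tv,\uno)\bigstar(0,\widehat\alpha(t)).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The half-plane
\[
P=\{z:\ \operatorname{Re}z>0\}\cup\{iy:\ y>0\}
\]
is closed under addition, and $\C$ is the disjoint union of $P$, $\{0\}$ and $-P$. Apply Proposition~\ref{prop:half} to $\beta$ with $S=P$, and then to the resulting $B$ with $S=-P$. This gives $\kappa^+,\kappa^-\in\G$ and $B,\widehat\beta\in\g$ with
\[
\xi_v\kappa^++B\kappa^+=\kappa^+\beta,\qquad
\xi_v\kappa^-+\widehat\beta\kappa^-=\kappa^-B.
\]
The product $\kappa=\kappa^-\kappa^+\in\G$ satisfies (\ref{eq:hat}), because
\begin{equation}\label{eq:conj}
\xi_v\kappa+\widehat\beta\kappa=(\xi_v\kappa^-+\widehat\beta\kappa^-)\kappa^++\kappa^-\xi_v\kappa^+
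=\kappa^-(B\kappa^++\xi_v\kappa^+)=\kappa\beta.
\end{equation}
The spectra of $B$ and $\kappa^-$ lie in $(-P)\cup\{0\}$, which is closed under addition. By (\ref{eq:spprod}), so does the spectrum of
\[
\widehat\beta=(\kappa^-B-\xi_v\kappa^-)\sum_{n\geq0}(\uno-\kappa^-)^n.
\]
But $\spec(\widehat\beta)$ avoids $-P$ by construction. Hence $\spec(\widehat\beta)\subset\{0\}$, and $\xi_u\widehat\beta=0$ for all $u\in\V(v)$.

(ii) By (\ref{eq:comm}) and (\ref{eq:conj}), $(L_v+E_{\widehat\beta})E_\kappa=E_\kappa(L_v+E_\beta)$. Applying both sides to $\id$ and using (\ref{eq:op}), we obtain
\[
W_\kappa'\,(g^v+W_{\widehat\beta})=(g^v+W_\beta)\circ W_\kappa,
\]
which says that $x=W_\kappa(X)$ takes (\ref{eq:sys}) to (\ref{eq:nf}). Similarly, for $u\in\V(v)$,
\[
[g^u,W_{\widehat\beta}]=(L_uE_{\widehat\beta}-E_{\widehat\beta}L_u)\,\id=W_{\xi_u\widehat\beta}=0.
\]

(iii) Since $\widehat\alpha(t)\in\G$, we have $(d/dt)W_{\widehat\alpha(t)}=E_{\widehat\alpha(t)}W_{\widehat\beta}=W_{\widehat\beta}\circ W_{\widehat\alpha(t)}$, so that $\widehat\varphi_t=W_{\widehat\alpha(t)}$. The spectra of $\widehat\beta$ and $\widehat\alpha(t)$ lie in $\{0\}$, and therefore $\Xi_{tv}$ fixes both elements. This gives the formulas with $\bigstar$. By (\ref{eq:comm}), it also shows that $T_{tv}$ commutes with $E_{\widehat\beta}$ and $E_{\widehat\alpha(t)}$. Thus $U(t)=E_{\widehat\alpha(t)}T_{tv}$ satisfies
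\[
U(t)=T_{tv}E_{\widehat\alpha(t)},\qquad\frac{d}{dt}U(t)=U(t)(L_v+E_{\widehat\beta}).
\]
By (\ref{eq:op}), $U(t)F=F\circ\psi_t$, where $\psi_t=\varphi_{tv}\circ\widehat\varphi_t=\overline W_{(tv,\widehat\alpha(t))}$. Applied to $\id$, the last two displayed identities become
\[
\psi_t=\widehat\varphi_t\circ\varphi_{tv},\qquad\frac{d}{dt}\psi_t=(g^v+W_{\widehat\beta})\circ\psi_t.
\]
Hence $\psi_t(X(0))$ solves (\ref{eq:nf}) with initial value $X(0)$. There is no other formal solution: the term of degree zero solves the unperturbed system, and each later term solves a linear differential equation determined by the earlier ones.
\end{proof}

\begin{example}\label{ex}\em
Take two letters with $\nu_a=\omega\in P$ and $\nu_b=-\omega$, and let $\beta=a+b$. A single run of (\ref{eq:rec}) with $S=\C\setminus\{0\}$ would give $\kappa_a=1/\omega$, $\kappa_b=-1/\omega$ and $\kappa_{ab}=\kappa_{ba}=0$, against the shuffle relation $\kappa_{ab}+\kappa_{ba}=\kappa_a\kappa_b$. The two runs give, up to words with three or more letters,
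\begin{align*}
\kappa^+&=\uno+\frac{a}{\omega}+\frac{aa}{2\omega^2}+\cdots,&
B&=b+\frac{ab-ba}{\omega}+\cdots,\\
\kappa^-&=\uno-\frac{b}{\omega}+\frac{bb}{2\omega^2}+\cdots,&
\widehat\beta&=\frac{ab-ba}{\omega}+\cdots.
\end{align*}
The missing coefficient $\kappa_{ba}=-1/\omega^2$ appears when the product $\kappa^-\kappa^+$ is formed.
\end{example}

\begin{remark}\em
The proof is an algorithm, and its output is universal: it depends on $\beta$ and on the frequencies, but not otherwise on the vector fields. By induction in (\ref{eq:rec}), $\kappa_w$ and $\widehat\beta_w$ are polynomials with {\em integer} coefficients in the numbers $\beta_{w'}$ and $1/\nu_{w'}$ (the latter for $\nu_{w'}\neq0$), where $w'$ runs through the blocks of consecutive letters of $w$. No division by factorials or by lengths of words takes place.
\end{remark}

\subsection{Other changes of variables}

The relation between our $\kappa$ and those found by other methods is given by \cite[Theorem~2]{ms}. For completeness we include a proof, which is a shortened form of the induction used there.

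\begin{theorem}[Murua and Sanz-Serna]\label{th:free}
Let $\kappa,\tilde\kappa\in\G$ give rise through (\ref{eq:hat}) to $\widehat\beta$ and $\tilde\beta$ respectively, with $\xi_v\widehat\beta=0$, and put $\delta=\tilde\kappa\kappa^{-1}$. Then $\xi_v\tilde\beta=0$ if and only if $\xi_v\delta=0$, and in that case $\tilde\beta=\delta\widehat\beta\delta^{-1}$.
\end{theorem}
\begin{proof}
From $\xi_v(\delta\kappa)+\tilde\beta\delta\kappa=\delta\kappa\beta=\delta(\xi_v\kappa+\widehat\beta\kappa)$ we obtain
\[
\xi_v\delta=\delta\widehat\beta-\tilde\beta\delta.
\]
If $\xi_v\delta=0$, then $\tilde\beta=\delta\widehat\beta\delta^{-1}$, and its spectrum lies in $\{0\}$ by (\ref{eq:spprod}). Conversely, let $\xi_v\tilde\beta=0$ and suppose that $w$ is a shortest word with $\nu_w\delta_w\neq0$. Both $\widehat\beta$ and $\tilde\beta$ are supported on nonempty words of frequency zero. Hence $(\delta\widehat\beta-\tilde\beta\delta)_w$ only involves values of $\delta$ at shorter words of frequency $\nu_w$. These vanish, so $\nu_w\delta_w=0$, a contradiction.
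\end{proof}

\begin{remark}\em
As noted in \cite{ms}, Theorem~\ref{th:free} implies that $\kappa^{-1}\widehat\beta\kappa$ and $\kappa^{-1}\xi_u\kappa$, $u\in\V(v)$, are the same for all normalizing $\kappa$. These are the coefficients of the commuting decomposition and of the Hamiltonian invariants in \cite[Section~5.2]{ms}, which may therefore be computed from $\kappa^-\kappa^+$.
\end{remark}

\begin{remark}\em
Theorem~\ref{th:main} makes no assertion about reality, and the choice of $P$ breaks the symmetry between conjugate Fourier modes, as Example~\ref{ex} shows for imaginary $\omega$. If desired, the symmetry is restored by a square root, as in the polar decomposition. Suppose that $A$ has an involution $\ell\mapsto\bar\ell$ with $\nu_{\bar\ell}=\overline{\nu_\ell}$, extend it to words letter by letter, and set $(\sigma\gamma)_w=\overline{\gamma_{\bar w}}$. The map $\sigma$ preserves products and $\G$, and commutes with $\xi_v$. If $\sigma\beta=\beta$, then $\sigma\kappa$ also normalizes $\beta$, so that $\delta=(\sigma\kappa)\kappa^{-1}$ satisfies $\xi_v\delta=0$ and $\sigma\delta=\delta^{-1}$. The binomial series $\delta^{1/2}$ has spectrum $\{0\}$. It belongs to $\G$, because $\delta\otimes\delta$ has only one square root with constant term $1$. By Theorem~\ref{th:free}, $\delta^{1/2}\kappa$ normalizes $\beta$, and $\sigma(\delta^{1/2}\kappa)=\delta^{-1/2}\delta\kappa=\delta^{1/2}\kappa$.
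\end{remark}

\end{document}
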